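\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\D}{{\mathcal D}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\tM}{{\widetilde M}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill $\Box$\medskip}

\begin{document}

\title{Homotopy type of the space of doodles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\em doodle} is a smooth map $S^1\to\R^2$ that has neither triple points nor singularities that are limits of triple points. The space of doodles is the complement of the discriminant that gives rise to the trinitary algebras of \cite{TA}.

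We determine the homotopy type of this space, and hence all of its cohomology. The component of the trivial doodle is homotopy equivalent to $S^2\vee S^2\vee S^3\vee S^3\vee S^3$, and every other component is homotopy equivalent to the two-dimensional torus. We solve the same problem for Arnold's space of immersed curves without triple points, and prove that all components of the corresponding spaces of long curves are contractible. For collections of curves on any oriented surface, we prove that every component, with explicitly listed exceptions, is homotopy equivalent to the isotopy class of its minimal diagram.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Knots, doodles, and the triple point discriminant}

The {\em multiplicity} of a point $p\in\R^2$ for a smooth map $f:S^1\to\R^2$ is the sum of the orders of all zeros of $f-p$. The map is a {\em doodle} if no multiplicity exceeds two. Thus, self-tangencies and cusps are allowed, while triple points, branches passing through cusps, and points with $f'=f''=0$ are forbidden. Let $\D$ be the space of doodles with the $C^\infty$ topology, and let $\I\subset\D$ be its subspace of immersions. The space $\I$ is the domain of Arnold's strangeness invariant \cite{A}. The study of $\D$ was proposed by Vassiliev \cite{V94}, \cite{V99}; the word ``doodle'' goes back to \cite{FT}.

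A map fails to be a doodle exactly when both of its coordinate functions belong to a common trinitary algebra of codimension two. The varieties of trinitary algebras of higher codimensions describe the self-intersections of this discriminant. They were introduced in \cite{TA}, where the cohomology of the variety of algebras of codimension four was computed. As in knot theory, one studies the discriminant in order to understand the topology of its complement.

The connected components of this complement are well understood. Khovanov \cite{Kh} proved that a doodle on the sphere has an essentially unique minimal diagram, which is reached by removing monogons and bigons; see also \cite{IT} and, for other surfaces, \cite{BFKK}. Merkov \cite{Me} proved that finite order invariants classify doodles; see \cite{Mo} and \cite{Ito} for recent work on such invariants. Much less is known in positive dimensions. The resolution of the discriminant \cite{V99} produces cohomology classes order by order. However, the discriminant has codimension one, so this method does not tell whether the classes it produces are non-zero or whether there are others. The closest result that we know is Khovanov's theorem \cite{Kh2} that the space of $n$ points on a line, no three of which coincide, is aspherical; it describes the homotopy type of the space of flat braids without triple points. For knots in $\R^3$, the homotopy types of the components were found by Hatcher \cite{H1}, \cite{H2} and Budney \cite{Bu}. We do the same for $\D$ and $\I$.

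\begin{definition}\label{basic} \rm
A doodle is {\em generic} if it is an immersion and all its double points ({\em crossings}) are transversal. A {\em chamber} is a connected component of the set of generic doodles. A {\em face} of a generic doodle is a component of the complement of its image. A face is a {\em monogon} (respectively, a {\em bigon}) if its closure is an embedded closed disc with one corner (respectively, two corners). In spaces of doodles, the {\em small faces} are the monogons and the bigons. In spaces of immersions, only the bigons are called small. A generic curve and its chamber are {\em reduced} if the curve has no small faces.
\end{definition}

Write $S^1=\R/2\pi\Z$ and $\R^2=\C$. Let $Z$ be the set of all maps
\begin{equation}\label{model}
t\mapsto ae^{ikt}+be^{ilt},\qquad a,b\in\C,\quad |a|+|b|=1,
\end{equation}
where $(k,l)$ is one of the pairs $(-1,-2)$, $(-1,1)$, $(1,2)$. These maps are non-constant rational functions of $e^{it}$ of degree at most two, so they are doodles. The set $Z$ is a chain of three 3-spheres in which consecutive spheres share a circle.

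\begin{theorem}\label{mainD}
1. The inclusion of $Z$ into the component $\D_0$ of $\D$ that contains the embedded circles is a homotopy equivalence. In particular,
$$\D_0\simeq S^2\vee S^2\vee S^3\vee S^3\vee S^3 .$$

2. Any other component of $\D$ contains exactly one reduced chamber. The inclusion of this chamber is a homotopy equivalence, and both spaces are homotopy equivalent to the torus $T^2$.
\end{theorem}

\begin{theorem}\label{mainI}
The four components of $\I$ that contain the curves $e^{\pm it}$ and $e^{\pm2it}$ are homotopy equivalent to $S^1$. Any other component of $\I$ contains exactly one reduced chamber. The inclusion of this chamber is a homotopy equivalence, and both spaces are homotopy equivalent to $T^2$.
\end{theorem}

\begin{corollary}
The groups $H^*(\D,\Z)$ and $H^*(\I,\Z)$ have no torsion. We have $H^3(\D,\Z)\simeq\Z^3$, $H^j(\D,\Z)=0$ for $j\ge4$, and $H^j(\I,\Z)=0$ for $j\geq 3$. \hfill $\Box$
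\end{corollary}

Here is a consequence of Borsuk--Ulam type. It fails for two-dimensional spaces (take the complex multiples of one doodle), and by (\ref{model}) it fails for $\D_0$ even in dimension four.

\begin{corollary}\label{nets}
If a three-dimensional real vector subspace of $C^\infty(S^1,\R^2)$ contains a doodle not in $\D_0$, then it contains a non-zero map that is not a doodle.
\end{corollary}

Fix a closed disc $B_\infty\subset S^2$ and an embedding of a closed arc of $S^1$ onto its diameter. A {\em long doodle} is a doodle $S^1\to S^2$ that extends this embedding and maps the rest of the circle outside $B_\infty$.

\begin{theorem}\label{mainL}
All components of the space of long doodles, and all components of its subspace of immersions, are contractible.
\end{theorem}

\subsection{Collections of curves on surfaces}

Let $N$ be a finite disjoint union of circles, and let $F$ be a connected oriented surface without boundary, not necessarily compact. The spaces $\I(N,F)\subset\D(N,F)\subset C^\infty(N,F)$ and the notions of Definition \ref{basic} are defined as above. From now on, $\X$ denotes either of these two spaces.

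\begin{definition}\label{special} \rm
A {\em bead} of a generic curve is a pair of bigons with a common edge. A {\em necklace} is an annulus in $F$ in which the curve looks like the closed flat braid with two strands and $m\ge0$ crossings. A {\em twisted circle} is a disc in $F$ in which the curve looks like the curve $(\cos t,\sin(m+1)t)$ with $m\ge0$ crossings. A generic curve is {\em special} if it has a bead, a necklace, or a twisted circle. For $\X=\I(N,F)$, only the twisted circles without crossings are counted here.
\end{definition}

Every component of $\X$ contains a reduced curve, since small faces can be removed. A reduced curve is special only if it has a twisted circle without crossings or a necklace with at most one crossing.

For a compact subsurface $R\subset F$, let $\Emb(R,F)$ be the space of orientation-preserving embeddings, and let $\Emb_0(R,F)$ be the component of the inclusion.

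\begin{theorem}\label{mainF}
Let $g\in\X$ be a reduced curve that is not special. Then the chamber of $g$ is the only reduced chamber in its component of $\X$, and its inclusion into this component is a homotopy equivalence. A finite covering of this component is homotopy equivalent to $(S^1)^r\times\Emb_0(R,F)$, where $R$ is a regular neighborhood of $g(N)$ and $r$ is the number of circles that pass through crossings.
\end{theorem}

\noindent
{\bf Example.} If $F$ is closed and all faces of $g$ are discs, then $\Emb_0(R,F)$ is homotopy equivalent to the identity component of the diffeomorphism group of $F$, see Lemma \ref{fill}. By Smale's theorem \cite{Sm}, every non-trivial component of $\D(S^1,S^2)$ therefore has a finite covering homotopy equivalent to $S^1\times SO(3)$.
\medskip

\noindent
{\bf Remark.} We compute the components of special reduced curves only for one circle in the plane. The uniqueness of reduced chambers is essentially the theorem of \cite{Kh}, \cite{IT}, \cite{BFKK}; we do not use it, but obtain it as the statement on $\pi_0$.
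\medskip

We filter $\X$ by the number of double points counted with multiplicities. In \S\ref{filt} we show that each level of this filtration consists of manifolds with corners, whose interiors are the chambers. In \S\S\ref{strata}--\ref{bound} we show that the boundary strata correspond to collapsible sets of small faces, and that each of them has the homotopy type of the interior. So, if a curve has small faces and all of them can be collapsed at once, then attaching its chamber does not change the homotopy type. This gives Theorems \ref{mainF} and \ref{mainL} in \S\ref{proofF}. In the plane, only two infinite series of chambers remain. Their total contribution is found in \S\ref{plane}, which contains the proofs of Theorems \ref{mainD} and \ref{mainI} and Corollary \ref{nets}.

\section{The filtration and its basic properties}\label{filt}

\subsection{Topological conventions}

An {\em equivalence} means a weak homotopy equivalence. We use the following standard facts.

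(T1) Metrizable Fr\'echet manifolds and locally finite polyhedra are absolute neighborhood retracts (ANRs). Being an ANR is a local property of metrizable spaces, and it passes to finite products and retracts. ANRs have the homotopy type of CW-complexes, and closed inclusions of ANRs are cofibrations; see \cite{Hu}. Hence a union of two closed ANRs whose intersection is an ANR is their homotopy pushout. By induction we get a {\em gluing principle}. Let $\{X_b\}$ and $\{Y_b\}$ be finite closed covers of $X$ and $Y$ such that all unions of intersections of their members are ANRs. If a map $X\to Y$ restricts to an equivalence $\bigcap_{b\in I}X_b\to\bigcap_{b\in I}Y_b$ for every $I\neq\emptyset$, then it is an equivalence.

(T2) A locally collared closed subset of a metric space is collared \cite{Br}. In particular, the inclusion of its complement is an equivalence.

(T3) Let a topological group $G$ act on $Y$ so that, for every $y\in Y$, the map $h\mapsto hy$ has a continuous section over a neighborhood of $y$. Then every $G$-equivariant map to $Y$ is a locally trivial bundle (possibly with some empty fibers). In particular, this holds for restriction maps between spaces of embeddings \cite{Pa}.

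\subsection{Weights of singular points}

A point $p$ of multiplicity two is called a {\em singular point} of the doodle $f$. Either it has two preimages with non-zero velocities, or it is a {\em cusp}, that is, it has one preimage, at which $f'=0\neq f''$. Choose coordinates $x,y$ centered at $p$ such that $dx$ is non-zero on both velocities or, respectively, positive on $f''$. Near $f^{-1}(p)$, any map $g$ close to $f$ has the form
\begin{eqnarray}
x=\tau, & & y=\psi(\tau)\pm\phi(\tau) \qquad\mbox{(two branches)},\label{two}\\
x=x_0+\tau^2, & & y=\psi(\tau^2)+\tau\phi(\tau^2) \qquad\mbox{(cusp)}.\label{cusp}
\end{eqnarray}
Here $\tau$ is a local parameter, and $\psi,\phi$ are smooth functions on a fixed segment $K$, which is $[-\varepsilon,\varepsilon]$ in case (\ref{two}) and $[0,\varepsilon]$ in case (\ref{cusp}). The second form follows from the Morse lemma and Whitney's theorem on even functions \cite{Wh}. All these data depend continuously on $g$. The forms (\ref{two}) and (\ref{cusp}) show that $\X$ is open in $C^\infty(N,F)$.

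The singular points of $g$ near $p$ correspond to the zeros of $\phi$ on $K$. The order of the zero is the {\em weight} of the singular point. It does not depend on the coordinates, because it is the usual $\delta$-invariant: the codimension of the image of $\R[[x,y]]$ in the direct sum of the rings of formal series at the preimages. If $p$ has finite weight $m$, then $\phi=x^mu(x)$ for $g=f$, with $u(0)\ne0$. Replacing $y$ by $(y-\psi(x))/u(x)$, we bring $f$ to the {\em normal form}
\begin{equation}\label{normal}
(\tau,\pm\tau^m)\qquad\mbox{or}\qquad(\tau^2,\tau^{2m+1}).
\end{equation}

The {\em level} $\delta(f)$ is the sum of the weights of all singular points. The set of singular points is compact and the points of finite weight are isolated in it. So, $\delta(f)$ is finite if all weights are finite. Put $\X_{\le n}=\{f\in\X:\delta(f)\le n\}$.

\begin{lemma}\label{open}
The set $\X_{\le n}$ is open in $C^\infty(N,F)$ with respect to the $C^{2n+3}$ topology.
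\end{lemma}

\pf Let $g$ be close to $f\in\X_{\le n}$. Over the complement of small neighborhoods of the singular points of $f$, the map $g$ is an embedding. Near a point of weight $m$ use the coordinates of (\ref{normal}). In case (\ref{two}), $\phi$ is $C^m$-close to $x^m$. By Rolle's theorem it has at most $m$ zeros, counted with multiplicities. In case (\ref{cusp}), the passage to $\tau$ loses two derivatives, so $\tau\phi(\tau^2)$ is $C^{2m+1}$-close to $\tau^{2m+1}$. It has at most $2m+1$ zeros, and again $\phi$ has at most $m$ zeros. \epf

\begin{lemma}\label{finite}
Let $L$ be a finite-dimensional manifold and let $W$ be open in $L\times\X$. The inclusion of the subset $\{\delta<\infty\}$ into $W$ is an equivalence.
\end{lemma}

\pf In the space of pairs of jets of immersions, having a common point of weight at least $j$ defines a submanifold of codimension $j+1$. Having a cusp of weight at least $j$ also defines a submanifold of codimension $j+1$ in the space of jets. By the multijet transversality theorem, any family $D^k\to W$ can be approximated by a smooth family in which no weight exceeds $k+1$. Both $W$ and its subset $\{\delta<\infty\}$ are open, so all their relative homotopy groups vanish. \epf

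\subsection{Local model}

Let $f\in\X$ have level $n$ and singular points $p_i$ of weights $m_i$. Let $\Lambda\simeq\R^n$ be the space of collections $P=(P_i)$ of real monic polynomials of degrees $m_i$. Call a root of $P_i$ {\em visible} if it is real and, when $p_i$ is a cusp, non-negative.

\begin{proposition}\label{local}
A neighborhood of $f$ in $\X$ is homeomorphic to $V\times\Omega$, where $V$ is a connected ANR and $\Omega$ is a neighborhood of the point $(x^{m_i})$ in $\Lambda$. For the curve corresponding to $(v,P)$, the function $\phi$ at $p_i$ is the product of $P_i$ and a positive function. Thus, its singular points correspond to the visible roots, and their weights are the multiplicities of these roots.
\end{proposition}

\pf Use the coordinates of (\ref{normal}). Let $a=(a_i)$ be a collection of small polynomials with $\deg a_i<m_i$. For $g$ close to $f$, define the curve $g+a$ by adding $\pm\chi\, a_i(\tau)$ or $\chi\,\tau a_i(\tau^2)$ to the coordinate $y$ in (\ref{two}) or (\ref{cusp}). Here $\chi$ is a fixed cut-off function on $N$, equal to 1 on the arcs corresponding to $K$. This does not change $x$ or $\tau$. So, it is a local action of $\R^n$, and it adds $a_i$ to the function $\phi$ at $p_i$. Let $V$ be the set of curves close to $f$ for which each $\phi$ is divisible by $x^{m_i}$. The map $(v,a)\mapsto v+a$ is a homeomorphism of a neighborhood of $(f,0)$ in $V\times\R^n$ onto a neighborhood of $f$; the inverse map subtracts the Taylor polynomials of the functions $\phi$. In particular, $V$ is an ANR near $f$, and we can shrink it to a connected one.

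It remains to replace $a$ by $P$. We omit the index $i$ and write the function $\phi$ of the curve $v$ as $x^m+w$, where $w$ is small. Extend $w$ from $K$ to $\R$ by a continuous linear operator \cite{Se}. Mather's division theorem \cite{Ma} gives
$$w(x)=Q_w(x,P)P(x)+r_w(x,P),$$
where $r_w$ is a polynomial of degree less than $m$ in $x$, and $Q_w,r_w$ are smooth in $(x,P)$ and depend linearly and continuously on $w$. Put $a=P-x^m-r_w(\cdot,P)$. Then
$$x^m+w+a=(1+Q_w)P .$$
For small $w$, the factor $1+Q_w$ is positive and the map $P\mapsto a$ is $C^1$-close to a translation. By the inverse function theorem with parameters, $(v,P)\mapsto(v,a)$ is a local homeomorphism. \epf

In this model the level set $\{\delta=n\}$ is $V\times(H\cap\Omega)$, where $H\subset\Lambda$ consists of the collections with only visible roots. Ordering the roots, we identify $H$ with a product of the sets
\begin{equation}\label{orthant}
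\{x_1\le\dots\le x_m\}\qquad\mbox{and}\qquad\{0\le x_1\le\dots\le x_m\},
\end{equation}
and hence with the product of a Euclidean space and an orthant. The generic curves correspond to the subset $H^\circ$ where all inequalities are strict. This subset is open in $\Lambda$. Put $\partial H=H\setminus H^\circ$.

\begin{lemma}\label{heat}
There is an open embedding $\partial H\times\R\to\Lambda$ that is the identity on $\partial H\times 0$, under which the preimage of $H$ is $\partial H\times[0,\infty)$.
\end{lemma}

\pf We use the backward heat flow $\Phi_s=\exp(-s\partial^2)$, where $\partial=d/dx$; its action on real roots is classical, cf.\ \cite{dB}. The operators $1\pm\epsilon\partial$ preserve the polynomials with only real roots, by Rolle's theorem for $e^{\pm x/\epsilon}P$. Hence so does $\Phi_s=\lim_k(1-s\partial^2/k)^k$ for $s\ge0$. Suppose that $P$ has a real root $x_0$ of multiplicity $k\geq2$. As $s\to+0$, the polynomial $s^{-k/2}(\Phi_{-s}P)(x_0+\sqrt s\,\xi)$ tends to a non-zero multiple of $\xi^k+k(k-1)\xi^{k-2}+\cdots$. The sum of the squares of the roots of the latter is negative, so $\Phi_{-s}P$ has non-real roots for small $s>0$. Therefore, for $s>0$, the operator $\Phi_s$ takes polynomials with only real roots to polynomials with only real and simple roots.

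Let $\Phi_s$ act on all factors of $\Lambda$ at once; for a cusp, it acts on the odd polynomial $\tau P_i(\tau^2)$. Then $\Phi_s(H)\subset H^\circ$ for $s>0$. If $P\in\partial H$, it follows that $\Phi_sP\in H^\circ$ for $s>0$ and $\Phi_sP\notin H$ for $s<0$. So, each trajectory meets $\partial H$ at most once. Since $H^\circ$ and $\Lambda\setminus H$ are open, nearby trajectories meet $\partial H$ at nearby times. The map $(P,s)\mapsto\Phi_sP$ is the desired embedding. \epf

\begin{definition} \rm
A {\em block} is a connected component of a level set $\{\delta=n\}$, $n<\infty$. If $M$ is a union of blocks of one level, then $\partial M$ is the set of non-generic curves in $M$.
\end{definition}

By the local model, blocks are open in their level sets, and $\partial M$ is locally collared in $M$. By (T2), each block contains exactly one chamber. We apply to a block the terms that describe its generic curves.

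\begin{proposition}\label{attach}
Let $A\subset A'$ be open subsets of $\X$ such that $M=A'\setminus A$ is a union of blocks of one level. Then $A\to A\cup\partial M$ is an equivalence, and $A'$ is the homotopy pushout of
$$A\cup\partial M\longleftarrow\partial M\longrightarrow M .$$
The same holds for the preimages of these sets in any open set $W\subset L\times\X$.
\end{proposition}

\pf The three sets are closed in $A'$. By Proposition \ref{local} and Lemma \ref{heat}, they are ANRs, and $\partial M$ is locally collared in $A\cup\partial M$. These local properties are inherited by the preimages in $W$. Now apply (T1) and (T2). \epf

\section{Spaces of curves with prescribed singularities}\label{strata}

\subsection{Marked curves}

Regard each preimage of a two-branch point of weight $m$ as a cluster of $m$ consecutive {\em virtual points} of $N$, and the preimage of a cusp of weight $m$ as a cluster of $2m$ of them. A curve $f$ of level $n$ has $2n$ virtual points. A {\em marking} of $f$ is a numbering of these points. In the local model, the virtual points of nearby curves of level $n$ are identified with those of $f$ according to their order along $N$. Thus, the marked curves form a finite covering of each level set. Its components are called {\em marked blocks}.

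Two marked curves $f,g$ {\em have the same type} if there is a diffeomorphism $h$ of $N$, isotopic to the identity, such that

a) $g\circ h$ and $f$ have the same numbered virtual points and identify the same pairs of points of $N$;

b) their germs over each singular point differ by orientation-preserving changes of coordinates in $F$ and at each preimage.

Let $Y(f)$ be the space of marked curves of the same type as $f$. Let $\T$ be the torus of rotations of those circles of $N$ that contain virtual points. A {\em regular neighborhood} of $f(N)$ is a compact subsurface $R$ containing $f(N)$ in its interior such that $R\setminus f(N)$ is an open collar of $\partial R$.

\begin{proposition}\label{type}
The map
$$\T\times\Emb(R,F)\to Y(f),\qquad(\theta,e)\mapsto e\circ f\circ\theta^{-1},$$
is an equivalence.
\end{proposition}

\pf {\bf 1. Positions.} The positions of the preimages of the singular points define a map from $Y(f)$ to the space of labeled configurations in $N$ with given cyclic orders. By (T3) this is a bundle. Its base deformation retracts to a free orbit of $\T$. So, it suffices to prove that $\Emb(R,F)\to Y_0$ is an equivalence, where $Y_0$ is the fiber containing $f$.

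The {\em vertices} of a curve in $Y_0$ are its singular points, together with the image of the point $0$ of each circle that has no virtual points. The normal form at a vertex of the latter kind is $(\tau,0)$. All curves in $Y_0$ have the same set $S\subset N$ of preimages of vertices. Let $B$ be the union of small disjoint discs around the vertices of $f$, which are round in the coordinates of the normal forms. Removing a collar of $\partial R$ does not change the homotopy type of $\Emb(R,F)$. So, we may take for $R$ the union of $B$ and of thin bands along the remaining arcs of $f(N)$.

{\bf 2. Jets.} Put $n=\delta(f)$ and $q=2n+3$. The $q$-jet of a curve at $S$ determines whether its germs have the local types of those of $f$, in the sense of b). Let $J$ be the manifold of $q$-jets at $S$ that have these local types, with distinct vertices. We have a commutative square
\begin{equation}\label{square}
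\begin{CD}
\Emb(R,F) @>>> Y_0\\
@VVV @VVV\\
\Emb(B,F) @>>> J .
\end{CD}
\end{equation}
Both vertical maps are bundles by (T3). For the right one, we use the compactly supported diffeomorphisms of $F$ and the diffeomorphisms of $N$ fixing $S$. The jets of a given local type form one orbit of a Lie group of jets of coordinate changes, and the elements of this group close to the identity can be realized continuously by such diffeomorphisms. This provides the local sections.

The bottom map is an equivalence. To see this, choose a half-branch at each vertex and record the vertex and the direction in which this half-branch leaves it. This maps both bottom spaces to the space of configurations in $F$ with a tangent direction at each point. For $\Emb(B,F)$ this map is the standard equivalence. For $J$ it is a bundle, and its fiber is contractible. Indeed, fix coordinates in which the chosen direction is that of the positive $x$-axis. At a non-singular vertex or a transversal crossing, the possible jets form a convex set. At any other vertex, a jet is given by the Taylor coefficients of $\tau$ as a function on $N$ and of $y$ as a function of $\tau$, see (\ref{two}) and (\ref{cusp}). The only conditions on these coefficients are linear equations and prescribed signs of leading terms, so they also form a convex set.

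{\bf 3. Fibers.} Fix $e\in\Emb(B,F)$, and let $G\subset Y_0$ be the fiber over the jet of $e\circ f$. The normal forms are quasihomogeneous. Let $B_s\subset B$, $s\geq 0$, be the image of $B$ under the corresponding contraction for the time $s$. Let $G_s\subset G$ consist of the curves $g$ such that $g^{-1}(e(B_s))=f^{-1}(B_s)$ and $g=e\circ f$ on this set. Thus, $G_0$ is the space of systems of disjoint embedded arcs outside $e(B)$ that smoothly continue the given curve in $e(B)$. A point of the left fiber of (\ref{square}) is such a system together with tubular neighborhoods of the arcs, prescribed at the ends. These neighborhoods exist because $F$ is oriented and $e$ preserves the orientation. By the parametric tubular neighborhood theorem, forgetting them is an equivalence. It remains to prove that $G_0\to G$ is an equivalence.

Consider a family $(D^k,\partial D^k)\to(G,G_0)$. Let $\chi$ be a bump function equal to 1 near $0$. Near each $t_0\in S$, deform each curve $g$ of the family in the chart $e$ by the formula
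$$g+\sigma\,\chi\Big(\frac{t-t_0}{\epsilon}\Big)(e\circ f-g),\qquad 0\le\sigma\le1 .$$
The difference $e\circ f-g$ has zero $q$-jet at $t_0$. Hence the added term has $C^q$-norm $O(\epsilon)$, uniformly over the family. By Lemma \ref{open}, for small $\epsilon$ all deformed curves lie in $\X_{\le n}$. They keep their $q$-jets at $S$, which already account for the total weight $n$. So, no new singular points appear and the deformation stays in $G$. It fixes the curves of $G_0$. At its end, all curves coincide with $e\circ f$ on one neighborhood of $S$. By compactness, they lie in $G_s$ for some large $s$.

Finally, extend the quasihomogeneous expansions of $e(B)$ and of $f^{-1}(B)$ to compactly supported flows $\lambda_\sigma$ on $F$ and $\mu_\sigma$ on $N$. The deformation $g\mapsto\lambda_\sigma\circ g\circ\mu_{-\sigma}$, $0\le\sigma\le s$, takes $G_s$ into $G_{s-\sigma}$ and keeps $G_0$ in $G_0$. It moves our family into $G_0$. \epf

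\begin{lemma}\label{fill}
Let $R'$ be obtained from $R$ by removing the interiors of disjoint closed discs that do not meet $\partial R$. Then the restriction $\Emb(R,F)\to\Emb(R',F)$ is an equivalence onto a union of components.
\end{lemma}

\pf This map is a bundle. An extension of $e:R'\to F$ must map each removed open disc onto the adjacent component of $F\setminus e(R')$. So, every non-empty fiber is a product of copies of the group of diffeomorphisms of $D^2$ that agree with the identity to infinite order along the boundary. This group is contractible by Smale's theorem \cite{Sm}. \epf

\section{Boundaries of blocks}\label{bound}

\subsection{Collapsible sets of faces}

Let $\tM$ be a marked block. The marking identifies the small faces of all its generic curves with each other, because a face is determined by any of its corners. Let $f\in\tM$. Each inequality in (\ref{orthant}) corresponds to a small face of the nearby generic curves. Namely, $x_j\le x_{j+1}$ corresponds to the bigon between these two crossings, and $0\le x_1$ to the monogon. Denote the set of these faces by $I(f)$. For a nearby curve $g\in\tM$, the set $I(g)\subset I(f)$ corresponds to the inequalities that become equalities at $g$. For a set $I$ of small faces, put
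$$\tM_I=\{f\in\tM: I(f)\supset I\},\qquad \tM_I^\circ=\{f\in\tM: I(f)=I\}.$$
Locally, $\tM_I$ corresponds to a closed face of the orthant and $\tM_I^\circ$ to its interior. Therefore, all unions of the closed sets $\tM_I$ are ANRs, and $\tM_I^\circ\to\tM_I$ is an equivalence by (T2). The set $\partial\tM$ of non-generic curves is the union of the sets $\tM_{\{b\}}$ over all small faces $b$.

\begin{definition} \rm
A {\em chain} consists of distinct crossings $v_1,\dots,v_m$, $m\geq 1$, of a bigon with corners $v_j,v_{j+1}$ for each $j<m$, and possibly of a monogon with corner $v_1$; two of these faces meeting at a crossing must occupy opposite quadrants. A set of small faces is {\em collapsible} if every connected component of the union of their closures is a chain.
\end{definition}

\begin{proposition}\label{collapse}
The set $\tM_I$ is non-empty if and only if $I$ is collapsible. In this case the inclusion $\tM_I\to\tM$ is an equivalence.
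\end{proposition}

\pf By the local model, each $I(f)$ is collapsible, and so are its subsets. Conversely, let $I$ be collapsible, and take a generic curve in $\tM$. Its chains have disjoint neighborhoods diffeomorphic to the strip $\{|x|<1\}$, in which the curve has the form $y=\pm P(x)$ or $(\tau^2,\tau P(\tau^2))$. Here $P$ is a polynomial whose roots are simple and lie in $(0,1)$. (Define the diffeomorphism near the crossings, extend it along the edges, and then over the complementary discs.) Move all roots to $0$ by a homothety, multiplying $P$ by a positive function so that the curve remains fixed near the boundary of the strip. This gives a path in $\tM$ ending at a point $f\in\tM_I^\circ$.

Let $R$ be a regular neighborhood of $f(N)$. Separating the roots slightly, we get a path $f_s$, $0\le s\le1$, in $\tM$ such that $f_0=f$, all $f_s$ lie in $R$, and $f_s$ is generic for $s>0$. Remove from $R$ a small open disc in each face of $f_1$ that belongs to $I$. The result $R'$ is a regular neighborhood of $f_1(N)$. The connected set $\tM^\circ_\emptyset$ is the component of $f_1$ in $Y(f_1)$. For $e\in\Emb(R,F)$, we have
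$$e\circ f\in\tM\ \Longleftrightarrow\ e\circ f_1\in\tM\ \Longleftrightarrow\ e|_{R'}\in\Emb_0(R',F)\ \Longleftrightarrow\ e\in\Emb_0(R,F).$$
These three steps use the path $e\circ f_s$, Proposition \ref{type} for $f_1$, and Lemma \ref{fill}, respectively. By Proposition \ref{type} for $f$, the set $Y(f)\cap\tM$ is therefore a single component of $Y(f)$.

This component is $\tM_I^\circ$. Indeed, by the local model, $I(g)$ is locally constant on it, so it lies in $\tM_I^\circ$. Conversely, the type of any $g\in\tM_I^\circ$ is determined by $I$ and by the type of the generic curves of $\tM$. The chains tell which virtual points merge, which singular points are cusps, what the weights are, and whether each tangency is direct or inverse. The only remaining local invariant is the sign of the leading coefficient of $\phi$ in oriented coordinates, and it is determined by the signs of the crossings. Hence $g\in Y(f)$.

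Now consider the diagram
$$
\begin{CD}
\T\times\Emb_0(R,F) @>>> \tM_I^\circ\\
@VVV @VVV\\
\T\times\Emb_0(R',F) @>>> \tM ,
\end{CD}
$$
whose horizontal maps are defined by $f$ and $f_1$. It commutes up to the homotopy $e\circ f_s\circ\theta^{-1}$. The horizontal maps are equivalences by Proposition \ref{type} and (T2), and the left map is an equivalence by Lemma \ref{fill}. So, the right map is an equivalence too. \epf

\begin{corollary}\label{cancel}
Let $M$ be a block. If it is reduced, then $\partial M=\emptyset$. If the set of all its small faces is non-empty and collapsible, then $\partial M\to M$ is an equivalence.
\end{corollary}

\pf The first claim is clear. For the second, it suffices to consider a marked block $\tM$ covering $M$. Apply the gluing principle to the cover of $\partial\tM$ by the sets $\tM_{\{b\}}$ and to the cover of $\tM$ all of whose members equal $\tM$. \epf

\subsection{Special curves}

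The following elementary case analysis is close to the one in the proofs of the uniqueness of minimal diagrams \cite{Kh}, \cite{BFKK}.

\begin{lemma}\label{comb}
1. If a generic curve is not special, then the set of all its small faces is collapsible.

2. Beads do not occur if $N$ is connected.

3. If a small face is removed from a special curve, by passing through a cusp or a self-tangency, then the resulting curve is special.
\end{lemma}

\pf Suppose that two small faces occupy adjacent quadrants at a crossing, so that they share an edge. If this edge were a loop, both faces would be monogons lying between the same two half-edges, which is impossible. So, they form a bead. The other two edges of its bigons continue each other at both crossings. They form an entire circle of $N$ that does not contain the common edge. This proves statement 2.

If there are no beads, then each crossing belongs to at most two small faces, and these occupy opposite quadrants. Therefore, the small faces are arranged in strings and cycles. A string is a chain unless it has monogons at both ends, in which case it forms a twisted circle. A cycle forms a necklace, because $F$ is oriented. This proves statement 1.

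For statement 3, fix a bead, necklace, or twisted circle that makes the curve special. It survives if the removed face $b$ has no corner at its crossings. Suppose that $b$ has such a corner. In the case of a bead, $b$ shares an edge with one of its bigons other than $b$, so $b$ itself belongs to a bead. Removing a bigon of a bead creates a twisted circle without crossings. In the case of a twisted circle, $b$ is one of its inner faces, and a twisted circle remains. In the case of a necklace with $m$ crossings, removing a bigon between the two strands leaves a necklace with $m-2$ crossings. The side faces of the necklace have at least $m$ corners, so they can be small only for $m\le2$. For $m=2$ such a face belongs to a bead. For $m=1$ it is a monogon, whose removal leaves a twisted circle without crossings. \epf

\section{Proof of Theorems \ref{mainF} and \ref{mainL}}\label{proofF}

\noindent
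{\it Proof of Theorem \ref{mainF}.} Let $C$ be the chamber of $g$. For $n\ge\delta(g)$, let $O_n$ be the component of $\X_{\le n}$ containing $C$. We prove by induction that $O_n$ contains no special curves and no other reduced chambers, and that $C\to O_n$ is an equivalence. For $n=\delta(g)$, we have $O_n=C$ by Corollary \ref{cancel}.

Let $M$ be a block of level $n>\delta(g)$. By Lemma \ref{heat}, each component of $\partial M$ is adjacent to exactly one component of $\X_{\le n-1}$. Suppose that one of them is adjacent to $O_{n-1}$. The curves with exactly one collapsed face are dense in $\partial M$. Hence, removing a small face from a generic curve of $M$, we can obtain a curve in $O_{n-1}$. By Lemma \ref{comb}, the block $M$ is not special, and the set of its small faces is non-empty and collapsible. By Corollary \ref{cancel}, the inclusion $\partial M\to M$ is an equivalence. In particular, $\partial M$ is connected, so $M$ is adjacent to no other component of $\X_{\le n-1}$.

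Thus, $O_n$ is the union of $O_{n-1}$ and of such blocks $M$. By Proposition \ref{attach}, the inclusion $O_{n-1}\to O_n$ is an equivalence, which completes the induction. The sets $O_n$ form an open exhaustion of a component of $\{\delta<\infty\}$. By Lemma \ref{finite}, the inclusion of $C$ into its component of $\X$ is an equivalence, and by (T1) it is a homotopy equivalence. The last assertion is Proposition \ref{type} for a marking of $g$. \epf

\noindent
{\it Proof of Theorem \ref{mainL}.} Long doodles form a Fr\'echet manifold, and their singular points lie outside $B_\infty$. Call a face small only if its closure misses $B_\infty$. All constructions of \S\S\ref{filt}--\ref{bound} can be made with supports outside $B_\infty$ and outside the fixed arc. In Proposition \ref{type}, we add $B_\infty$ to $R$ and require the embeddings to be the identity on it. The factor $\T$ disappears, because the space of positions is now an open simplex. In the proof of Lemma \ref{comb}, each obstruction to collapsibility yields an entire circle of $N$ lying in the closures of small faces. This is impossible, because our only circle passes through $B_\infty$. So, the set of all small faces is always collapsible. The preceding induction then shows that every component is homotopy equivalent to a reduced chamber.

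The virtual points of a long curve are linearly ordered, so the covering by marked curves is trivial. Apply Proposition \ref{type}, and fill all complementary discs of $R$ by Lemma \ref{fill}. We find that every chamber is equivalent to the identity component of the group of diffeomorphisms of $S^2$ fixing $B_\infty$ pointwise. This group is contractible \cite{Sm}. \epf

\section{Proof of Theorems \ref{mainD} and \ref{mainI}}\label{plane}

In this section $N=S^1$ and $F=\C$. The torus $T^2$ acts on curves and on marked curves by the formula $f(t)\mapsto e^{i\alpha}f(t-\beta)$.

\subsection{Chambers of plane curves}

\begin{lemma}\label{chamber}
1. The inclusions of the circles $\{e^{i\alpha}e^{\pm it}\}$ into the two chambers of embedded curves are equivalences.

2. If $\tM$ is a marked block of positive level, then the orbit map $T^2\to\tM_I$ of any point of $\tM_I$ is an equivalence.

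3. Every chamber $C$ of positive level is homotopy equivalent to $T^2$. The full rotation of the plane is an element of a basis of $\pi_1(C)\simeq\Z^2$.
\end{lemma}

\pf Filling the bounded holes in a regular neighborhood of a connected plane curve gives a disc, and $SO(2)\to\Emb(D^2,\C)$ is an equivalence. So, Proposition \ref{type} and Lemma \ref{fill} give statement 1, and statement 2 for $I=\emptyset$. The general case of statement 2 follows from Proposition \ref{collapse}.

By statement 2, the chamber $C$ is aspherical, and $\Gamma=\pi_1(T^2)$ is the subgroup of $\pi_1(C)$ consisting of the loops that preserve markings. It is central, since it comes from an action of a connected group on $C$. Lift the preimages of the crossings to an increasing sequence $(t_j)_{j\in\Z}$ in $\R$. A loop in $C$ shifts the indices of this sequence, which gives a homomorphism $\sigma:\pi_1(C)\to\Z$. Its kernel lies in $\Gamma$. It vanishes on the rotation of the plane and does not vanish on the rotation of the source. So, $\ker\sigma$ is a central infinite cyclic group generated by the rotation of the plane, and the quotient by it is infinite cyclic. Hence $\pi_1(C)\simeq\ker\sigma\times\Z$. \epf

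\subsection{The two exceptional series}

Let $W_{\pm2}\subset\I$ be the open set of curves that miss the origin and whose argument has non-zero derivative and degree $\pm2$. Let $W_1\subset\R P^1\times\D$ be the open set of pairs $(\ell,f)$ such that the orthogonal projection of $f$ to the line $\ell$ is a Morse function with exactly two critical points. Put
$$W=W_{-2}\sqcup W_1\sqcup W_2\ \mbox{ if }\ \X=\D,\qquad W=W_{-2}\sqcup W_2\ \mbox{ if }\ \X=\I,$$
and let $p:W\to\X$ be the obvious map.

These spaces have simple coordinates. A curve in $W_2$ has the form
\begin{equation}\label{W2}
f=\exp\big(\psi(\theta)+\phi(\theta)+i\theta+i\alpha\big).
\end{equation}
Here $\alpha\in S^1$, and $\theta=\theta(t)$ satisfies $\theta'>0$, $\theta(0)=0$, $\theta(t+2\pi)=\theta(t)+4\pi$. The function $\psi$ is $2\pi$-periodic, and $\phi(\theta+2\pi)=-\phi(\theta)$. So, $W_2$ is the product of a circle and a convex set. The singular points and their weights are given by the zeros of $\phi$ modulo $2\pi$. In particular, every finite level in $W_2$ is odd. The space $W_{-2}$ is obtained by complex conjugation.

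Consider the double covering of $W_1$ defined by the orientations of $\ell$. Exactly one element of $T^2$ takes a given point of this covering to one for which $\ell$ is the real axis with its usual orientation and the projection has its minimum at $t=0$. Then
\begin{equation}\label{W1}
f=c-d\cos\tau+i\big(\psi(\cos\tau)+\sin\tau\,\phi(\cos\tau)\big).
\end{equation}
Here $c\in\R$, $d>0$, the parameter $\tau$ is an orientation-preserving diffeomorphism of $S^1$ fixing $0$, and $\psi,\phi$ are arbitrary smooth functions on $[-1,1]$. So, this covering is the product of $T^2$ and a convex set. The singular points and their weights are given by the zeros of $\phi$ on $[-1,1]$.

The generic curves in $W_{\pm2}$ are necklaces with rotation number $\pm2$. Those in $p(W_1)$ are twisted circles, whose rotation number is $0$ or $\pm1$. Conversely, every plane necklace or twisted circle is isotopic to such a curve, because embedded annuli and discs in the plane are isotopic to round ones. Generic curves are dense in each block and $p$ is open. So, $p(W)$ meets exactly the blocks of necklaces and, if $\X=\D$, of twisted circles. The preimage of each of these blocks lies in just one of the spaces $W_{-2},W_1,W_2$.

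\begin{lemma}\label{series}
Let $M$ be the block of a necklace with $m\ge3$ crossings or, if $\X=\D$, of a twisted circle with $m\ge1$ crossings. Then the maps $p^{-1}(M)\to M$ and $p^{-1}(\partial M)\to\partial M$ are equivalences.
\end{lemma}

\pf The necklace has $m$ small faces, and the twisted circle has $m+1$. In both cases the collapsible sets are exactly the proper subsets. We choose a covering $\widehat M$ of $M$ consisting of marked blocks, and describe the induced covering $\widehat W$ of $p^{-1}(M)$.

For a necklace, say with rotation number 2, let $\widehat M$ consist of the curves whose virtual points are numbered in their cyclic order. Exactly one element of $T^2$ takes a point of $\widehat W$ to one whose first virtual point is $t=0$ and for which $\alpha=0$ in (\ref{W2}). The first $m$ virtual points then have coordinates $0=\theta_1\le\dots\le\theta_m\le2\pi$, and
$$\phi(\theta)=u(\theta)\prod_{j=1}^m\sin\frac{\theta-\theta_j}2,$$
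where $u$ is an arbitrary $2\pi$-periodic function without zeros.

For a twisted circle, let $\widehat M$ be the double covering on which the virtual points of a generic curve are numbered in their cyclic order, starting from the end of the edge of one of the two monogons. These two edges contain the two critical points of the projection to $\ell$. So, the choice of a monogon is the choice of an orientation of $\ell$. In (\ref{W1}) we have
$$\phi(x)=u(x)\prod_{j=1}^m(x-x_j),\qquad-1\le x_1\le\dots\le x_m\le1,$$
where $u$ is an arbitrary function without zeros.

In both cases we obtain a $T^2$-equivariant homeomorphism
\begin{equation}\label{product}
\widehat W\cong T^2\times\{+,-\}\times\Delta\times(\mbox{a convex set}).
\end{equation}
Here the second factor is the sign of $u$, and $\Delta$ is the simplex of the positions of zeros. The facets of $\Delta$ correspond to the small faces, and the preimage of the locus where the faces of $I$ are collapsed corresponds to the intersection of these facets.

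The sign of $u$ determines the sign of the crossing at the first virtual point, and opposite signs of $u$ give opposite crossings. So, the two components of $\widehat W$ map to different components of $\widehat M$. Every component $\tM$ of $\widehat M$ is reached, because it covers $M$ and $p^{-1}(M)\neq\emptyset$. Thus, the preimage of each non-empty $\tM_I$ is the product of $T^2$ and a contractible space. By Lemma \ref{chamber}, it maps to $\tM_I$ by an equivalence. The case $I=\emptyset$ gives the claim for $\tM$, and the gluing principle gives it for $\partial\tM$. A map that becomes an equivalence after pulling back to a covering is an equivalence, so the lemma follows. \epf

\subsection{Decomposition of the space of curves}

Let $A\subset\X$ be the union of all reduced chambers and of the two blocks of necklaces with one crossing. For $\X=\I$, these two blocks are themselves reduced chambers. For $\X=\D$, each of them has a single small face, a monogon, whose removal gives an embedded circle. In both cases $A$ is open.

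\begin{proposition}\label{pushout}
The square
$$
\begin{CD}
p^{-1}(A) @>>> W\\
@VVV @VVV\\
A @>>> \X
\end{CD}
$$
is a homotopy pushout.
\end{proposition}

\pf For $U\subset U'\subset\X$, call the pair $(U',U)$ {\em good} if the square formed by these sets and their preimages is a homotopy pushout. Put $A_n=A\cup\X_{\le n}$, so that $A_0=A$, and let $M=A_n\setminus A_{n-1}$.

If a block of $M$ meets $p(W)$, then Lemma \ref{series} applies to it. Otherwise, it is neither reduced nor special, so the inclusion of its boundary is an equivalence by Lemma \ref{comb} and Corollary \ref{cancel}. In either case the block and its boundary form a good pair. So, $(M,\partial M)$ is good. Apply Proposition \ref{attach} both in $\X$ and in $W$. By the pasting law for homotopy pushouts, the pair $(A_n,A_{n-1}\cup\partial M)$ is good, and hence so is $(A_n,A_{n-1})$. By induction, all pairs $(A_n,A)$ are good. It remains to pass to the union of the open sets $A_n$ and to apply Lemma \ref{finite} to $\X$ and to $W$. \epf

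The set $p^{-1}(A)$ consists of the level 0 of $W_1$ and of the levels 1 of $W_{\pm2}$. The description (\ref{product}) holds for these levels too, with $\Delta$ a point. For $W_{\pm2}$, the two markings of a curve give opposite signs of $u$. Thus, the level 1 of $W_{\pm2}$ is equivariantly homeomorphic to the product of $T^2$ and a convex set.
\medskip

\noindent
{\it Proof of Theorem \ref{mainI}.} The two markings of a curve with one crossing are distinguished by the sign of this crossing. So, by Lemma \ref{chamber}, the orbit map from $T^2$ to its chamber is an equivalence. Hence the level 1 of $W_{\pm2}$ maps by an equivalence to the chamber of the corresponding necklace. By Proposition \ref{pushout}, the inclusion of $W_{\pm2}\simeq S^1$ into its component of $\I$ is an equivalence, and each remaining component is equivalent to a single reduced chamber. These chambers are described by Lemma \ref{chamber}. \epf

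\noindent
{\it Proof of Theorem \ref{mainD}.} The reduced chambers of positive level are components of $A$ that miss $p(W)$. The only other components of $A$ are the two sets $A_\pm$, where $A_\pm$ consists of the embedded curves with rotation number $\pm1$ and of the block of the one-crossing necklace with rotation number $\pm2$. So, Proposition \ref{pushout} and Lemma \ref{chamber} prove statement 2, and they show that $\D_0$ is the homotopy pushout of
\begin{equation}\label{big}
A_+\sqcup A_-\longleftarrow p^{-1}(A)\longrightarrow W .
\end{equation}
We now replace these three spaces by compact subspaces.

Consider the curves $ae^{\pm it}+be^{\pm2it}$ with $|a|+|b|=1$. These are the lima\c cons of Pascal. Such a curve is embedded for $|a|>2|b|$, has an ordinary cusp for $|a|=2|b|$, and is a necklace with one crossing for $0<|a|<2|b|$. It lies in $W_{\pm2}$ for $|a|<|b|$. So, the torus $\{|a|=1/3\}$ cuts the 3-sphere of these curves into two solid tori
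$$Z_\pm=\{|a|\ge1/3\}\subset A_\pm,\qquad Z_{\pm2}=\{|a|\le1/3\}\subset W_{\pm2}.$$
By Corollary \ref{cancel} and Proposition \ref{attach}, the inclusion of the chamber of embedded curves into $A_\pm$ is an equivalence. Hence $Z_\pm\to A_\pm$ is an equivalence by Lemma \ref{chamber}. The inclusion $Z_{\pm2}\to W_{\pm2}$ is an equivalence by (\ref{W2}). The torus $\partial Z_{\pm2}$ is an orbit of $T^2$, so its inclusion into the level 1 of $W_{\pm2}$ is an equivalence too.

Let $Z_1\subset W_1$ be the union of the $T^2$-orbits of the pairs $(\R,-\cos t+is\sin t)$, $-1\le s\le1$. In the coordinates (\ref{W1}), its double covering is the product of $T^2$ and of the segment of constant functions $\phi=s$. So, the inclusions of $Z_1$ into $W_1$ and of $\partial Z_1$ into the level 0 of $W_1$ are equivalences. We have
$$e^{i\alpha}\big(-\cos(t-\beta)+is\sin(t-\beta)\big)=-\frac{1+s}2e^{i(\alpha+\beta)}e^{-it}-\frac{1-s}2e^{i(\alpha-\beta)}e^{it},$$
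and a point of $Z_1$ determines $(\alpha,\beta)$ up to adding $(\pi,\pi)$. Therefore, $p$ maps the interior of $Z_1$ homeomorphically onto the part $\{ab\ne0\}$ of the sphere (\ref{model}) with $(k,l)=(-1,1)$. It maps $\partial Z_1$ onto the core circles of $Z_+$ and $Z_-$.

Put $Z_W=Z_{-2}\sqcup Z_1\sqcup Z_2$. We have shown that the diagram
$$Z_+\sqcup Z_-\longleftarrow\partial Z_W\longrightarrow Z_W$$
maps to (\ref{big}) by equivalences. Its right arrow is a cofibration, and its pushout is exactly $Z$. Hence the inclusion $Z\to\D_0$ is an equivalence.

Finally, gluing two connected complexes $X$ and $Y$ along a circle that is contractible in both gives a space homotopy equivalent to $X\vee Y\vee S^2$. Applying this twice, we get $Z\simeq S^2\vee S^2\vee S^3\vee S^3\vee S^3$. \epf

\noindent
{\it Proof of Corollary \ref{nets}.} Otherwise, the unit sphere of this subspace lies in a component $O\neq\D_0$ of $\D$. Let $\gamma$ be half of a great circle from a point $f$ to $-f$, and let $\rho$ be the path $e^{i\alpha}f$, $0\le\alpha\le\pi$. The involution $\nu:g\mapsto-g$ of $O$ is homotopic to the identity. So, in $H_1(O,\Z)$ we have
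$$2[\rho-\gamma]=[\rho+\nu\rho]-[\gamma+\nu\gamma].$$
The great circle $\gamma+\nu\gamma$ bounds a hemisphere. Thus, the class of the full rotation $\rho+\nu\rho$ is divisible by two. This contradicts Theorem \ref{mainD} and statement 3 of Lemma \ref{chamber}. \epf

\end{document}
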